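\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Importance Matching Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the \emph{importance matching lemma} of \citet{phan2024}, which bounds the probability that two importance samplers with $N$ shared proposals select different indices. The long technical estimate in the original proof is replaced by one algebraic identity, convexity and a variance computation. No truncation or tail bound is needed. Our bound is at least as strong as the original one for every $N\ge2$ and every value of the selected sample, and it requires a second inverse moment of the importance weight in place of a fourth. The conditional version of the lemma follows at once. We also extend the argument to unbounded weights.
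\end{abstract}

\section{INTRODUCTION}

Two parties who share randomness can sample from different distributions $p$ and $q$ and still often obtain the same output. The Poisson matching lemma (PML) of \citet{li2021} makes this precise: when the first party outputs $y$, the second agrees with probability at least $(1+p(y)/q(y))^{-1}$. The construction uses infinitely many proposals. \citet{phan2024} showed that importance sampling with $N$ proposals has the same guarantee, with $p(y)/q(y)$ multiplied by an explicit factor $\mu=1+O(1/N)$. This importance matching lemma (IML) is their main result, and it underlies their scheme for lossy compression with side information.

Most of the original proof is spent on the expectation of a sample mean divided by the square of another sample mean. The authors center this ratio twice, split according to whether the denominator is small, and bound the resulting terms over several pages with the Chebyshev and Cauchy--Schwarz inequalities. Our contributions are as follows:
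\begin{itemize}
\item We prove IML in about one page, with a factor $\nu$ that never exceeds $\mu$ (Theorem~\ref{thm:iml}), and we deduce the conditional IML (Theorem~\ref{thm:cond}).
\item We show that the same argument gives a factor $1+O(1/N)$ without any upper bound on the weights, assuming a finite variance and an inverse moment of any positive order (Proposition~\ref{prop:ext}).
\end{itemize}

The simplification comes from the identity
\begin{equation}\label{eq:id}
t^{-2}=3-2t+(1-t)^2g(t),\qquad g(t)=\frac2t+\frac1{t^2},\qquad t>0,
\end{equation}
in which $g$ is positive and \emph{convex}. When $t$ is a sample mean, convexity and symmetry let us evaluate $g$ at a single sample while leaving the small factor $(1-t)^2$ in place. The resulting expectation can be computed exactly, so small denominators need no separate treatment.

\paragraph{Related Work.}\mbox{}

\emph{Matching Lemmas.} The exponential race computation in Proposition~\ref{prop:race} is standard \citep{moulton2018,li2021}. The reduction to a ratio of sample means is due to \citet{phan2024}, and Step~1 of our proof is a compressed form of it. Their supplement also contains a shorter argument based on Hoeffding's inequality. That argument needs no inverse moment, but it does not imply their theorem: its factor is unbounded as the weight of the selected sample tends to zero, and it does not give the rate $1/N$. Later work treats lists of samples \citep{rowan2025} and ensemble rejection sampling \citep{phan2025}, where the matching bound has an additional additive error. \citet{phan2026} revisit the separate result of \citet{phan2024} on compression rates, which we do not consider. We know of no other proof of IML with the factor $\mu$.

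\emph{Inverse Moments of Sample Means.} Such moments arise in the analysis of self-normalized importance sampling \citep{agapiou2017,deligiannidis2024}. The assumption of an inverse moment of arbitrary order, used in Proposition~\ref{prop:ext}, appears in the latter work. Taylor expansions and convexity over sub-averages are familiar tools for these moments; see, e.g., \citet{piau2005}. \citet{phan2024} also bound the inverse square of a mean by the mean of the inverse squares, on the event that the mean is small. The difference here is that we apply convexity to the coefficient $g$ in \eqref{eq:id}, on the whole probability space.

\section{IMPORTANCE MATCHING LEMMAS}

\subsection{Problem Setup}

Let $N\ge2$ and $n=N-1$. The shared randomness consists of independent variables $Y_1,\dots,Y_N\sim p_Y$ and $S_1,\dots,S_N\sim\mathrm{Exp}(1)$. The input $X$ is independent of them. We fix $X=x$ and omit this conditioning from the notation. The two targets have importance weights
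\[
\lambda(y)=\frac{p_{Y|X}(y|x)}{p_Y(y)},\qquad \beta(y)=\frac{q_{Y|X}(y|x)}{p_Y(y)},
\]
and we write $\lambda_i=\lambda(Y_i)$, $\beta_i=\beta(Y_i)$. With the convention $S_i/0=\infty$, the parties select
\[
U_p=\arg\min_{1\le i\le N}\frac{S_i}{\lambda_i},\qquad
U_q=\arg\min_{1\le i\le N}\frac{S_i}{\beta_i}.
\]
Normalizing the weights does not change these indices. Both targets are absolutely continuous with respect to $p_Y$, so $E[\lambda_1]=E[\beta_1]=1$. Except in Section~\ref{sec:ext} we assume, as in the original proof, that
\begin{equation}\label{eq:omega}
\lambda\le\omega,\qquad \beta\le\omega .
\end{equation}
Then $\lambda_1$ and $\beta_1$ have variance at most $\omega-1$. We set
\begin{equation}\label{eq:moments}
v=\Var(\lambda_1),\qquad d_j=E\big[\lambda_1^{-(j-1)}\big],\qquad \eta=v(2d_2+d_3)+d_3-1 .
\end{equation}

We condition on the first party selecting index $k$ with $Y_k=y$, and abbreviate
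\[
a=\lambda(y),\qquad b=\beta(y),\qquad\text{so that}\qquad \frac ab=\frac{p_{Y|X}(y|x)}{q_{Y|X}(y|x)} .
\]
We take $a,b>0$, since the mismatch bounds below equal $1$ when $b=0$.

In this notation, Theorem~2 of \citet{phan2024} states that the conditional mismatch probability is at most $1-(1+\mu a/b)^{-1}$, where
\begin{align}
\mu&=\frac{n+b}{n+a}+\frac1n\Big(1+\frac an\Big)(K+2\omega L),\label{eq:mu}\\
K&=\frac{4(\omega-1)}{(1+a/n)^2}\Big(1+\frac{N+1}{n}\omega\Big)
\sqrt{2+4\Big(\frac{1+b/n}{1+2a/n}\Big)^2\Big\{\Big(1+\frac{N+1}{n}\omega\Big)^2+\frac{\omega-1}{n}\Big\}},\notag\\
L&=\sqrt{\omega-1}\,\sqrt{d_5-d_3^2}+(\omega-1)d_3 .\notag
\end{align}
That bound is vacuous unless $d_5<\infty$, which implies $d_3<\infty$.

\subsection{Importance Matching Lemma}

We begin with the case in which all the proposals are fixed.

\begin{prop}\label{prop:race}
Fix $Y_1^N=(Y_1,\dots,Y_N)$ with $Y_k=y$, and let $A=a+\sum_{j\ne k}\lambda_j$ and $B=\sum_{j\ne k}\beta_j$. Then
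\begin{equation}\label{eq:race}
\Pr(U_p=k\mid Y_1^N)=\frac aA,\qquad
\Pr(U_p=U_q=k\mid Y_1^N)\ge\Big(\frac Aa+\frac Bb\Big)^{-1}.
\end{equation}
Consequently,
\begin{equation}\label{eq:fixed}
\Pr(U_p\ne U_q\mid Y_1^N,\,U_p=k)\le1-\Big(1+\frac ab\cdot\frac{\sum_{j=1}^N\beta_j}{\sum_{j=1}^N\lambda_j}\Big)^{-1}.
\end{equation}
\end{prop}

The proof is in Section~\ref{app:race}. The main theorem averages over the proposals that were not selected.

\begin{thm}[IML]\label{thm:iml}
Assume \eqref{eq:omega} and $d_3<\infty$, and let $\gamma=2(\omega-1)+\omega\eta$. For every $N\ge2$,
\begin{equation}\label{eq:iml}
\Pr(U_p\ne U_q\mid Y_k=y,\,U_p=k)\le1-\Big(1+\nu\,\frac ab\Big)^{-1},
\qquad \nu=\frac{n+\gamma}{n+a}.
\end{equation}
Moreover $\nu\le\mu$, so \eqref{eq:iml} also holds with the factor $\mu$ of \eqref{eq:mu}.
\end{thm}

The proof is in Section~\ref{app:iml}. The quantities $K$, $L$ and $d_5$ enter only in the final comparison of $\nu$ with $\mu$.

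\begin{rem}
Jensen's inequality gives $1\le d_2\le d_3$, and hence $\gamma\le3\omega^2d_3$. Thus $\nu\le1+3\omega^2d_3/(N-1)$ uniformly in $y$, and \eqref{eq:iml} recovers the PML bound as $N\to\infty$.
\end{rem}

\subsection{Conditional Importance Matching Lemma}

In coding applications the second party chooses its target after an observation $Z$. Given $X$ and all the shared randomness, let $Z$ be drawn from $p_{Z|X,Y}(\cdot|X,Y_{U_p})$. Let $Q_{Y|Z}$ be a conditional distribution with $Q_{Y|Z}(\cdot|z)\le\omega\,p_Y(\cdot)$ for all $z$. On observing $Z=z$, the second party selects $U_q$ using the weight $\beta=Q_{Y|Z}(\cdot|z)/p_Y$.

\begin{thm}[Conditional IML]\label{thm:cond}
With this $\beta$ and $b=\beta(y)$, the bounds \eqref{eq:fixed} and \eqref{eq:iml} hold with $Z=z$ added to the conditioning. In particular, if $\lambda\le\omega$ and $d_3<\infty$, then
\[
\Pr(U_p\ne U_q\mid Y_k=y,\,U_p=k,\,Z=z)\le1-\Big(1+\nu\,\frac{p_{Y|X}(y|x)}{Q_{Y|Z}(y|z)}\Big)^{-1},
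\qquad \nu\le\mu .
\]
\end{thm}

This contains both assertions of Theorem~3 of \citet{phan2024}. The proof is in Section~\ref{app:cond}.

\subsection{Beyond Bounded Weights}\label{sec:ext}

The results of this subsection are not needed for Theorems~\ref{thm:iml} and~\ref{thm:cond}. \citet{phan2024} state the assumption $\beta\le\omega$ for their Theorem~3 and use it implicitly for their Theorem~2. Section~\ref{app:example} shows that the bound with factor $\mu$ can fail without it when $N=2$. For larger $N$, both bounds in \eqref{eq:omega} can be dropped if the factor is changed.

\begin{prop}\label{prop:ext}
Suppose that $v<\infty$ and that $D=\big(E[\lambda_1^{-2/m}]\big)^m<\infty$ for some integer $m\ge1$. Then, without \eqref{eq:omega}, the mismatch bounds of Theorems~\ref{thm:iml} and~\ref{thm:cond} hold for all $N\ge m+2$ with $\nu$ replaced by
\[
\nu'=\Big(\frac{N-1}{N-2}\Big)^2\Big(1+\frac{(m+3v)D}{N-2}\Big).
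\]
\end{prop}

The proof is in Section~\ref{app:ext}. For example, take the target $\mathcal N(x,\sigma^2)$ and the proposal $\mathcal N(0,\tau^2)$ with $\tau>\sigma$. Then $\mu$ is finite only if $\tau^2<5\sigma^2/4$, while $\nu'$ is finite for any $m>2(\tau^2/\sigma^2-1)$.

\section{CONCLUSIONS}

The importance matching lemma follows from the exponential race formula, the Cauchy--Schwarz inequality and the convexity of the coefficient in \eqref{eq:id}. The proof covers every $N\ge2$, weakens the moment assumption and gives a simpler factor that is never larger than the original one. We have not tried to optimize the dependence of this factor on $\omega$.

\appendix
\begin{center}\Large\bf Supplementary Material\end{center}

\section{Proof of Proposition~\ref{prop:race}}\label{app:race}

For constants $c_j\ge0$, conditioning on $S_k$ gives
\[
\Pr(S_j>c_jS_k\text{ for all }j\ne k)=E\big[e^{-S_k\sum_{j\ne k}c_j}\big]=\Big(1+\sum_{j\ne k}c_j\Big)^{-1}.
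\]
For $c_j=\lambda_j/a$ this event is $\{U_p=k\}$, up to a null set. For $c_j=\lambda_j/a+\beta_j/b$ it implies $U_p=U_q=k$. This proves \eqref{eq:race}. Dividing the two probabilities and using $B\le\sum_{j=1}^N\beta_j$ gives \eqref{eq:fixed}. \qed

\section{Proof of Theorem~\ref{thm:iml}}\label{app:iml}

By symmetry we may take $k=N$. Given $Y_N=y$, the proposals $Y_1,\dots,Y_n$ are still i.i.d.\ with law $p_Y$, and all expectations below are over them. Write
\[
T=\frac1n\sum_{j=1}^n\lambda_j,\qquad \bar\beta=\frac1n\sum_{j=1}^n\beta_j,
\qquad\text{so that}\qquad A=a+nT,\quad B=n\bar\beta .
\]
Since $d_3<\infty$, the weights $\lambda_j$ are almost surely positive. Let $\phi(t)=(1-t)^2g(t)\ge0$. By \eqref{eq:id}, we also have $\phi(t)=t^{-2}-3+2t$.

\begin{lem}\label{lem:key}
$E[\phi(T)]\le\eta/n$.
\end{lem}

\begin{proof}
Convexity gives $g(T)\le\frac1n\sum_jg(\lambda_j)$. By symmetry,
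\[
E[\phi(T)]\le E\big[(1-T)^2g(\lambda_1)\big]
=\frac1{n^2}\sum_{i,j=1}^nE\big[(1-\lambda_i)(1-\lambda_j)g(\lambda_1)\big].
\]
If $i\ne j$, one of the two indices differs from $1$. Its factor has mean zero and is independent of the rest, so the term vanishes. The term $i=j=1$ equals $E[\phi(\lambda_1)]=d_3-1$. Each term $i=j\ne1$ equals $vE[g(\lambda_1)]=v(2d_2+d_3)$. Hence the sum is at most $n\eta$.
\end{proof}

\subsection{Proof of~\eqref{eq:iml}}

\emph{Step 1: Averaging the race.} Let $P=\Pr(U_p=N\mid Y_N=y)$ and $P'=\Pr(U_p=U_q=N\mid Y_N=y)$. The mismatch probability is $1-P'/P$, so we must show that $P/P'\le1+\nu a/b$. By \eqref{eq:race} and the Cauchy--Schwarz inequality,
\[
P^2=\Big(E\Big[\frac aA\Big]\Big)^2
\le E\Big[\Big(\frac Aa+\frac Bb\Big)^{-1}\Big]\,E\Big[\frac{a^2}{A^2}\Big(\frac Aa+\frac Bb\Big)\Big]
\le P'\Big(P+\frac{a^2}{b}E\Big[\frac B{A^2}\Big]\Big).
\]
Divide by $PP'$ and use Jensen's inequality, $P\ge a/(a+n)$, to get
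\begin{equation}\label{eq:step1}
\frac P{P'}\le1+\frac ab\,(a+n)E\Big[\frac B{A^2}\Big].
\end{equation}

\emph{Step 2: Removing the selected sample.} The ratio $A/(a+n)$ is a weighted average of $1$ and $T$, so convexity gives $(a+n)^2/A^2\le(a+nT^{-2})/(a+n)$. Multiplying by $B/(a+n)$ and taking expectations,
\begin{equation}\label{eq:step2}
(a+n)E\Big[\frac B{A^2}\Big]\le\frac n{a+n}\cdot\frac{a+nM}{a+n},
\qquad M=E\big[\bar\beta\,T^{-2}\big].
\end{equation}

\emph{Step 3: Bounding $M$.} We have $E[\bar\beta T]=1+\Cov(\beta_1,\lambda_1)/n$. Both variances are at most $\omega-1$, so $|\Cov(\beta_1,\lambda_1)|\le\omega-1$. Using \eqref{eq:id}, the bounds $\bar\beta\le\omega$ and $\phi\ge0$, and Lemma~\ref{lem:key},
\[
M=E[\bar\beta(3-2T)]+E[\bar\beta\,\phi(T)]
\le1+\frac{2(\omega-1)}n+\frac{\omega\eta}n=1+\frac\gamma n .
\]
The right side of \eqref{eq:step2} is therefore at most $\frac n{a+n}\big(1+\frac\gamma n\big)=\nu$. Together with \eqref{eq:step1}, this proves \eqref{eq:iml}. \qed

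\subsection{Proof that $\nu\le\mu$}

We may assume $d_5<\infty$. From $E[(1-\lambda_1^{-1})^2]\ge0$ we get $2d_2\le1+d_3$. By the Cauchy--Schwarz inequality,
\[
d_3-1\le2(d_3-d_2)=2\Cov\big(1-\lambda_1,\lambda_1^{-2}\big)\le2\sqrt{\omega-1}\,\sqrt{d_5-d_3^2}.
\]
These two facts and $v\le\omega-1$ give $\eta\le\omega-1+2L$, so $\gamma\le(\omega-1)(\omega+2)+2\omega L$. On the other hand, \eqref{eq:mu} gives
\[
(n+a)\mu=n+b+\Big(1+\frac an\Big)^2(K+2\omega L)\ge n+4(\omega-1)(\omega+1)+2\omega L\ge n+\gamma .
\]
Dividing by $n+a$ gives $\mu\ge\nu$. \qed

\section{Proof of Theorem~\ref{thm:cond}}\label{app:cond}

Given $X=x$, $U_p=k$ and $Y_k=y$, the observation $Z$ has law $p_{Z|X,Y}(\cdot|x,y)$ whatever the values of $(S_i,Y_i)_{i=1}^N$. It is therefore conditionally independent of them, and conditioning further on $Z=z$ does not change their law. The same is true if all of $Y_1^N$ is given. Once $z$ is fixed, $U_q$ is the index selected with the fixed target $Q_{Y|Z}(\cdot|z)$. Proposition~\ref{prop:race} and Theorem~\ref{thm:iml} for that target give the claims. \qed

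\section{Proof of Proposition~\ref{prop:ext}}\label{app:ext}

Steps~1 and~2 use only $E[\lambda_1]=E[\beta_1]=1$ and $\lambda_1>0$ almost surely, and Section~\ref{app:cond} does not use \eqref{eq:omega}. The right side of \eqref{eq:step2} is at most $\max(1,M)$, so it suffices to show that $M\le\nu'$.

Let $T_j$ be the mean of $\lambda_1,\dots,\lambda_j$, and let $\ell=n-1\ge m$. By symmetry, the inequality $nT_n\ge\ell T_\ell$ and the independence of $\beta_n$ and $T_\ell$,
\[
M=E\big[\beta_nT_n^{-2}\big]\le\Big(\frac n\ell\Big)^2E\big[T_\ell^{-2}\big]=\Big(\frac n\ell\Big)^2\big(1+E[\phi(T_\ell)]\big).
\]
Now $T_\ell$ is the average of the means of all $m$-element subsets of its terms. As in Lemma~\ref{lem:key}, convexity and symmetry give
\[
E[\phi(T_\ell)]\le E\big[(1-T_\ell)^2g(T_m)\big]
=\frac{m^2E[\phi(T_m)]+(\ell-m)\,v\,E[g(T_m)]}{\ell^2}.
\]
The arithmetic--geometric mean inequality gives $E[T_m^{-2}]\le D$, and $D\ge1$ by Jensen's inequality. Hence $E[\phi(T_m)]\le D$ and $E[g(T_m)]\le2\sqrt D+D\le3D$. Since $m\le\ell$, it follows that $E[\phi(T_\ell)]\le(m+3v)D/\ell$, and so $M\le\nu'$. \qed

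\section{Necessity of the Bound on $\beta$}\label{app:example}

Let $N=2$, let $\epsilon>0$ be small, and take the alphabet $\{y,u,w\}$ with
\[
p_Y(y)=\epsilon^{20},\quad p_Y(u)=\epsilon^4,\qquad
\lambda(y)=\epsilon^5,\quad \lambda(u)=\epsilon,\qquad
\beta(y)=\tfrac12,\quad \beta(w)=0 .
\]
Normalization determines the other values: $\lambda(w)\in[1,2]$ and $\beta(u)=(1-\epsilon^{20}/2)\epsilon^{-4}$. We have $\lambda\le2$ and $d_2\le d_3\le d_5\le3$. With $\omega=2$ the factor $\mu$ stays bounded as $\epsilon\to0$, so $1-(1+\mu a/b)^{-1}=O(\epsilon^5)$.

However, $\Pr(U_p=1\mid Y_1=y)\le a\,d_2\le3\epsilon^5$. Given $Y_1=y$, we have $U_p=1$ and $U_q=2$ whenever $Y_2=u$ and $\epsilon^{-4}<S_2/S_1<(2-\epsilon^{20})\epsilon^{-4}$. Since $\Pr(S_2/S_1>t)=1/(1+t)$, this event has probability $(\frac12+o(1))\epsilon^8$. The conditional mismatch probability is thus at least $(\frac16+o(1))\epsilon^3$, which exceeds the bound for small $\epsilon$.

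\end{document}
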